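\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,times}
\usepackage{tikz}

\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\del}{\backslash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Every matroid is a minor of an identically self-dual matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that every matroid on $n$ elements is a minor of an
  identically self-dual matroid on $2n$ elements, and that $2n$ cannot
  be lowered.  The existence of such a matroid, of any size, was known
  for sparse paving matroids and for representable matroids.  We obtain
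  it by gluing a lattice of cyclic flats to its dual, adapting a method
  that Bonin and Savitsky used to construct matroids that are not
  base-orderable.  The construction preserves every complete class, so
  the result also holds within the classes of gammoids, base-orderable
  matroids, and real-representable matroids.  We also give an exact
  formula for the least rank of an identically self-dual matroid that
  has a given minor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Duality is as old as matroid theory itself.  The complements of the
bases of a matroid $M$ are the bases of its dual $M^*$, and there are
two senses in which a matroid can be its own dual.

\begin{definition}
  A matroid $M$ is \emph{self-dual} if $M^*$ is isomorphic to $M$.  It
  is \emph{identically self-dual} if $M^*=M$.
\end{definition}

The second condition amounts to the following property of bases:
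\begin{quote}
  \emph{whenever $B$ is a basis of $M$, so is $E(M)-B$.}
\end{quote}
The uniform matroids $U_{r,2r}$ have this property, as does the matroid
of any self-dual linear code, while $M(K_4)$ is self-dual but lacks it.
Early constructions of identically self-dual matroids are due to Bondy
and Welsh \cite{BW}.  These matroids have since arisen in secure
multiparty computation \cite{Cramer} and in the study of canonical
curves \cite{GHSV}.

Call $N$ a \emph{major} of $M$ if $M$ is a minor of $N$.  Every matroid
$M$ has a self-dual major, namely, the direct sum of $M$ and a copy of
$M^*$.  The evident isomorphism from this sum to its dual moves every
element, so it gives no help with the following question, which we
understand to originate with Geelen.

\begin{question}\label{q:main}
  Is every matroid a minor of an identically self-dual matroid?
\end{question}

The closest earlier work is the thesis of Perrott \cite{Perrott}.  He
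showed that each sparse paving matroid has an identically self-dual
major that is sparse paving.  He proved the corresponding result for
representability over a field that is algebraically closed, has
characteristic two, or is $\mathrm{GF}(p)$ for a prime
$p\equiv 3\pmod 4$.  For arbitrary matroids, a weaker conclusion is
known: there is a major in which \emph{some} basis has a basis as its
complement.  Mayhew, Newman, and Whittle \cite{MNW} and Campbell and
Geelen \cite{CG} use such majors to construct excluded minors.

We answer Question~\ref{q:main} for all matroids, and our answer
respects Ingleton's complete classes \cite{IngletonRelated}.  By a
theorem of Bonin and Savitsky \cite[Section 6]{BS}, a class of matroids
is \emph{complete} precisely when minors, duals, direct sums, and
principal extensions of its members are again members.

\begin{theorem}\label{thm:main}
  Every matroid $M$ on $n$ elements is a minor of an identically
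  self-dual matroid $D(M)$ on $2n$ elements.  Each complete class that
  contains $M$ also contains $D(M)$.
\end{theorem}

The idea behind the proof comes from \cite[Section 5]{BS}.  To make
precise a construction of Ingleton \cite{IngletonNBO}, Bonin and
Savitsky take two transversal matroids on the same set and identify
their lattices of cyclic flats at the top and the bottom.  Only one
axiom can then fail, and only for a pair of sets from different
lattices.  When it holds, the common bases of the two matroids are the
bases of a third.  In Section~\ref{sec:glue}, we state this principle
for arbitrary matroids.  In Section~\ref{sec:construction}, we apply it
to a major of $M$ and the dual of that major, which proves the first
assertion of Theorem~\ref{thm:main}.  To make the axiom hold, we pad the
cyclic flats with new elements; Bonin \cite{BoninInt} used padding of
this kind to construct intertwines.  We also show there that, at the
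cost of more elements, the major can be made highly connected or be
given a $3$-transitive group of automorphisms.

In Section~\ref{sec:classes}, we express $D(M)$ as a matroid union,
deduce the second assertion of Theorem~\ref{thm:main}, and extend
Perrott's result on representability to all fields.  In
Section~\ref{sec:least}, we determine, for each matroid, the least rank
of an identically self-dual major.  It follows that $2n$ is the best
bound for matroids of size $n$ and any given rank.

Terminology that is not explained here is that of Oxley \cite{Oxley}.
Ground sets are finite, and classes of matroids are closed under
isomorphism.  We write $M+T$ for the result of freely extending $M$ by
the elements of a set $T$, one after another.  The \emph{connectivity
function} of $M$ is given by
\[
  \lambda_M(H)=r_M(H)+r_{M^*}(H)-|H|.
\]
It is nonnegative, and it vanishes exactly on the unions of components
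of $M$.

\section{Gluing lattices of cyclic flats}\label{sec:glue}

In this section, we give a sufficient condition for the common bases of
several matroids to be the bases of a matroid.  We first collect the
facts about cyclic flats that we need.

A flat of a matroid $N$ is \emph{cyclic} if it is a union of circuits.
The set $\mcZ(N)$ of cyclic flats, ordered by inclusion, is a lattice,
and for every $W\subseteq E(N)$,
\begin{equation}\label{eq:cfrank}
  r_N(W)=\min\{r_N(Z)+|W-Z| : Z\in\mcZ(N)\}.
\end{equation}
The ranked lattices that arise in this way were characterized by Sims
\cite{SimsThesis} and by Bonin and de Mier \cite{BdM}.

\begin{theorem}\label{thm:axioms}
  A collection $\mcZ$ of subsets of $S$, together with a map
  $\rho\colon\mcZ\to\mathbb{Z}$, consists of the cyclic flats of a
  matroid on $S$, together with their ranks, if and only if
  \begin{enumerate}
  \item[(Z0)] inclusion makes $\mcZ$ a lattice,
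  \item[(Z1)] $\rho$ is zero on the least member of $\mcZ$,
  \item[(Z2)] $0<\rho(J)-\rho(I)<|J-I|$ whenever $I,J\in\mcZ$ and
    $I\subsetneq J$, and
  \item[(Z3)] whenever $I,J\in\mcZ$ are incomparable,
    \[
      \rho(I)+\rho(J)\ge \rho(I\vee J)+\rho(I\wedge J)
      +|(I\cap J)-(I\wedge J)|.
    \]
  \end{enumerate}
\end{theorem}

If $N$ has no loops and no coloops, then $\varnothing$ and $E(N)$ are
cyclic flats.  We denote the set of the other cyclic flats by
$\mcZ^\circ(N)$.  Each of its members is dependent and nonspanning.

\begin{definition}\label{def:compatible}
  Let $N_1$ and $N_2$ be matroids of rank $s$ on the same set, with no
  loops and no coloops.  They are \emph{compatible} if
  \begin{equation}\label{eq:compatible}
    r_{N_1}(I)+r_{N_2}(J)\ge s+|I\cap J|
  \end{equation}
  for all $I\in\mcZ^\circ(N_1)$ and $J\in\mcZ^\circ(N_2)$.
\end{definition}

The next proof is the argument of \cite[Section 5.2]{BS}, separated from
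the particular pair of matroids considered there.

\begin{proposition}\label{prop:glue}
  If $N_1,N_2,\ldots,N_k$ are pairwise compatible matroids of rank $s$
  on $S$, then there is a matroid $N$ on $S$ with
  \[
    \mcZ(N)=\mcZ(N_1)\cup\cdots\cup\mcZ(N_k)
    \qquad\text{and}\qquad
    r_N=\min\{r_{N_1},\ldots,r_{N_k}\}.
  \]
  Its bases are the common bases of $N_1,N_2,\ldots,N_k$.
\end{proposition}

\begin{proof}
  Take $I\in\mcZ^\circ(N_i)$ and $J\in\mcZ^\circ(N_j)$ with $i\ne j$.
  Since $r_{N_i}(I)<|I|$ and $r_{N_j}(J)<s$, inequality
  (\ref{eq:compatible}) gives $|I\cap J|<|I|$.  Likewise
  $|I\cap J|<|J|$, so $I$ and $J$ are incomparable.

  Let $\mcZ$ be the union of the lattices $\mcZ(N_i)$.  By what we just
  showed, two of these lattices share only $\varnothing$ and $S$, so
  each member of $\mcZ$ inherits a well-defined rank.  Also, the upper
  and lower bounds in $\mcZ$ of a member of $\mcZ^\circ(N_i)$ all lie in
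  $\mcZ(N_i)$.  Hence two members of $\mcZ(N_i)$ have the same meet and
  join in $\mcZ$ as in $\mcZ(N_i)$, while sets $I$ and $J$ as above have
  meet $\varnothing$ and join $S$.  This proves (Z0).  Conditions (Z1)
  and (Z2), and condition (Z3) for two members of the same lattice, hold
  because each $N_i$ is a matroid.  For $I$ and $J$ as above, (Z3) is
  inequality (\ref{eq:compatible}).

  Theorem~\ref{thm:axioms} now gives $N$, and equation (\ref{eq:cfrank})
  gives its rank function.  Thus, $N$ has rank $s$, and an $s$-element
  set is independent in $N$ exactly when it is independent in each
  $N_i$.
\end{proof}

Complementation preserves the set of common bases of a matroid and its
dual, so we get the case of most interest to us.

\begin{corollary}\label{cor:glue}
  If a matroid is compatible with its dual, then their common bases are
  the bases of an identically self-dual matroid.
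\end{corollary}

Some hypothesis is needed.  For $M(K_4)$ and its dual, inequality
(\ref{eq:compatible}) fails for a triangle and the star at one of its
vertices.  The common bases are the twelve three-edge paths.  If these
were the bases of a matroid, then that matroid would be simple and the
triangle and the star would lie on one line, yet their union contains
such a path.

\section{Identically self-dual majors}\label{sec:construction}

We now show that every matroid has a major that is compatible with its
dual.  Section~\ref{subsec:D} contains the answer to
Question~\ref{q:main}.  The refinements in Section~\ref{subsec:sym} are
not needed later.

\subsection{The construction}\label{subsec:D}

The empty matroid is identically self-dual, so for the rest of the paper
we let $M$ be a matroid of rank $r$ on a set $E$ with $|E|=n\ge 1$.
Given an integer $s\ge\max\{r,n-r\}$, choose sets $X$ and $Y$, disjoint
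from each other and from $E$, with
\[
  |X|=s-r \qquad\text{and}\qquad |Y|=s-(n-r).
\]
Set $S=E\cup X\cup Y$, so $|S|=2s$.  For $W\subseteq S$, define
\begin{equation}\label{eq:g12}
  \begin{split}
    g_1(W)&=r_M(W\cap E)+|X|+|W\cap Y|,\\
    g_2(W)&=r_{M^*}(W\cap E)+|W\cap X|+|Y|.
  \end{split}
\end{equation}
Interchanging $M$ with $M^*$ and $X$ with $Y$ interchanges $g_1$ with
$g_2$.  This is the symmetry to which we appeal below.

For any function $g$ on the subsets of $S$, set
\[
  g^\dagger(W)=|W|-s+g(S-W).
\]
The operation $\dagger$ is an involution that commutes with taking
minima, and it sends the rank function of a rank-$s$ matroid on $S$ to
that of the dual.  It interchanges the function $W\mapsto|W|$ with the
constant $s$.  It also interchanges $g_1$ with $g_2$, since
\begin{equation}\label{eq:dagger}
  \begin{split}
    g_1^\dagger(W)
    &=|W|-s+r_M(E-W)+|X|+|Y|-|W\cap Y|\\
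    &=\bigl(|W\cap E|-r+r_M(E-W)\bigr)+|W\cap X|+|Y|\\
    &=g_2(W).
  \end{split}
\end{equation}

Freely coextending $M$ by the elements of $X$ gives a matroid of rank
$s$ in which a set $W\subseteq E\cup X$ has rank
$\min\{|W|,r_M(W\cap E)+|X|\}$.  Let $N_1$ be the free extension of that
matroid by the elements of $Y$.  Define $N_2$ symmetrically.  Thus,
\begin{equation}\label{eq:Ni}
  r_{N_i}(W)=\min\{|W|,\ s,\ g_i(W)\}\qquad\text{for } i\in\{1,2\},
\end{equation}
and so $N_2=N_1^*$.

\begin{lemma}\label{lem:compatible}
  If $s\ge n$, then
  \begin{enumerate}
  \item $N_1$ and $N_2$ have no loops and no coloops,
  \item each $I\in\mcZ^\circ(N_1)$ satisfies
    $X\subseteq I\subseteq E\cup X$ and has rank $r_M(I\cap E)+|X|$,
  \item each $J\in\mcZ^\circ(N_2)$ satisfies
    $Y\subseteq J\subseteq E\cup Y$ and has rank $r_{M^*}(J\cap E)+|Y|$,
    and
  \item $N_1$ and $N_2$ are compatible.
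  \end{enumerate}
\end{lemma}

\begin{proof}
  If $X=\varnothing$, then $s=r=n$, so $M$ is free.  Whether or not $X$
  is empty, $g_1$ is therefore positive on singletons, so $N_1$ has no
  loops.  By symmetry, neither does $N_2$.  Assertion (1) follows since
  $N_2=N_1^*$.

  A set $I\in\mcZ^\circ(N_1)$ is dependent and nonspanning, so
  $r_{N_1}(I)=g_1(I)$.  For $x\in X$, we have
  $r_{N_1}(I\cup x)\le g_1(I\cup x)=g_1(I)$, so $x$ is in the flat $I$.
  If $y\in I\cap Y$, then $r_{N_1}(I-y)\le g_1(I)-1$, which is
  impossible since $I$ is cyclic.  This proves assertion (2), and (3)
  follows by symmetry.

  For $I$ and $J$ as in (2) and (3), the set $H=I\cap J$ lies in $E$.
  Hence
  \begin{align*}
    r_{N_1}(I)+r_{N_2}(J)
    &\ge r_M(H)+r_{M^*}(H)+|X|+|Y|\\
    &=\lambda_M(H)+|H|+2s-n\\
    &\ge s+|H|,
  \end{align*}
  which proves assertion (4).
\end{proof}

For $s\ge n$, let $D_s(M)$ be the matroid that
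Proposition~\ref{prop:glue} yields from $N_1$ and $N_2$, and set
$D(M)=D_n(M)$.  Figure~\ref{fig:lattice} shows an example.  We have
\begin{equation}\label{eq:Drank}
  r_{D_s(M)}(W)=\min\{|W|,\ s,\ g_1(W),\ g_2(W)\}.
\end{equation}
An $s$-element set $W$ is a basis of $D_s(M)$ if and only if both $W$
and $S-W$ are bases of $N_1$, that is, if and only if
\begin{equation}\label{eq:Dbases}
  r_M(W\cap E)+|W\cap Y|\ge r
  \qquad\text{and}\qquad
  r_M(E-W)+|Y-W|\ge r.
\end{equation}
In other words, $W$ and $S-W$ must each contain a basis of $M+Y$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[every node/.style={align=center,font=\small}]
    \node (top) at (0,4.5) {$S$\\ rank $6$};
    \node (l2) at (-4.5,3) {$\{a,b,c,d\}\cup X$\\ rank $5$};
    \node (l1) at (-4.5,1.5) {$\{a,b\}\cup X$\\ rank $4$};
    \node (l3) at (-1.4,2.25) {$\{d,e,f\}\cup X$\\ rank $5$};
    \node (r3) at (1.4,2.25) {$\{a,b,c\}\cup Y$\\ rank $5$};
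    \node (r2) at (4.5,3) {$\{c,d,e,f\}\cup Y$\\ rank $5$};
    \node (r1) at (4.5,1.5) {$\{e,f\}\cup Y$\\ rank $4$};
    \node (bot) at (0,0) {$\varnothing$\\ rank $0$};
    \draw (bot)--(l1)--(l2)--(top);
    \draw (bot)--(r1)--(r2)--(top);
    \draw (bot)--(l3)--(top);
    \draw (bot)--(r3)--(top);
  \end{tikzpicture}
  \caption{The cyclic flats of $D(M)$ when $M$ has rank three and its
    proper nonempty cyclic flats are the point $\{a,b\}$ and the lines
    $\{a,b,c,d\}$ and $\{d,e,f\}$.  Here $|X|=|Y|=3$.  Complementation
    interchanges the two halves.}
  \label{fig:lattice}
\end{figure}

\begin{theorem}\label{thm:D}
  For each $s\ge n$, the matroid $D_s(M)$ is identically self-dual, it
  has $2s$ elements, and $D_s(M)/X\del Y=M$.
\end{theorem}

\begin{proof}
  By Corollary~\ref{cor:glue}, only the last assertion needs proof.  An
  $s$-element set that contains $X$ and avoids $Y$ has the form
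  $B\cup X$, where $B\subseteq E$ and $|B|=r$.  For this set, the second
  inequality in (\ref{eq:Dbases}) holds because $|Y|\ge r$, and the
  first holds exactly when $B$ is a basis of $M$.  In particular, $X$ is
  independent and $Y$ is coindependent in $D_s(M)$, and the bases of
  $D_s(M)/X\del Y$ are those of $M$.
\end{proof}

The case $s=n$ is the first assertion of Theorem~\ref{thm:main}.

\subsection{Connectivity and symmetry}\label{subsec:sym}

Larger values of $s$ give majors with further properties.

\begin{proposition}\label{prop:conn}
  For each $s\ge n$, the matroid $D_s(M)$ is $(s-n+1)$-connected.
\end{proposition}

\begin{proof}
  Set $D=D_s(M)$.  Since $D=D^*$, we have $\lambda_D(W)=2r_D(W)-|W|$.
  With $F=W\cap E$,
  \[
    2g_1(W)-|W|\ge |X|-\bigl(|F|-r_M(F)\bigr)\ge (s-r)-(n-r)=s-n,
  \]
  and the same bound holds for $g_2$ by symmetry.  Equation
  (\ref{eq:Drank}) now gives
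  \[
    \lambda_D(W)\ge\min\{|W|,\ |S-W|,\ s-n\},
  \]
  so $D$ has no $j$-separation with $j\le s-n$.
\end{proof}

The next result uses Proposition~\ref{prop:glue} for more than two
matroids.

\begin{theorem}\label{thm:sym}
  Every matroid has an identically self-dual major whose automorphism
  group is $3$-transitive.
\end{theorem}

\begin{proof}
  Let $q$ be an odd prime that is large in terms of $n$.  Let $S$ be the
  projective line over $\mathrm{GF}(q)$, set $s=(q+1)/2$, and identify
  $E$ with a subset of $S$.  The group $\Gamma=\mathrm{PGL}_2(q)$ acts
  $3$-transitively on $S$, its order is less than $8s^3$, and each of
  its nonidentity elements fixes at most two points.

  We first partition $S-E$ into sets $X$ and $Y$, of the sizes required
  in Section~\ref{subsec:D}, so that
  \begin{equation}\label{eq:spread}
    |A\cap\gamma A'|\le 2s/3
    \qquad\text{for all } A,A'\in\{X,Y\}
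    \text{ and } \gamma\in\Gamma-\{1\}.
  \end{equation}
  Put each point of $S$ in $X_0$ or $Y_0$, independently and with equal
  probability.  For $A,A'\in\{X_0,Y_0\}$ and $\gamma\ne1$, the random
  variable $|A\cap\gamma A'|$ has mean at most $s/2+1$, and moving one
  point changes it by at most two.  By the bounded differences
  inequality \cite{McD}, it exceeds its mean by $s^{2/3}$ or more with
  probability at most $\exp(-s^{1/3}/4)$.  There are fewer than $32s^3$
  such variables.  Also, $|X_0|$ is within $s^{2/3}$ of $s$ with
  probability tending to one.  Thus, for large $q$, some outcome meets
  all of these bounds.  Removing $E$ and moving $O(s^{2/3})$ points to
  correct the sizes gives $X$ and $Y$.  Each intersection in
  (\ref{eq:spread}) then has at most $s/2+O(s^{2/3})$ elements, as
  needed.

  Define $N_1$ and $N_2$ from $X$ and $Y$, and consider their images
  $\gamma N_i$ for $\gamma\in\Gamma$ and $i\in\{1,2\}$.  By
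  Lemma~\ref{lem:compatible}, $\gamma N_1$ and $\gamma N_2$ are
  compatible.  Now take $I\in\mcZ^\circ(\gamma N_i)$ and
  $J\in\mcZ^\circ(\gamma'N_j)$ with $\gamma\ne\gamma'$.  By the same
  lemma and (\ref{eq:spread}), each of $I$ and $J$ has rank at least
  $s-n$, and $|I\cap J|\le 2s/3+2n$.  Inequality (\ref{eq:compatible})
  follows once $s\ge 12n$.  Hence the common bases of all the matroids
  $\gamma N_i$ are the bases of a matroid $N$.  This family of matroids
  is closed under duality and under $\Gamma$, so $N$ is identically
  self-dual and $\Gamma$ acts on it by automorphisms.

  A basis of $N$ that contains $X$ and avoids $Y$ is a basis of
  $D_s(M)$, so it is $B\cup X$ for some basis $B$ of $M$.  Conversely,
  each such set is a basis of $N_1$ and $N_2$.  If $\gamma\ne1$ and
  $I\in\mcZ^\circ(\gamma N_i)$, then
  \[
    |(B\cup X)\cap I|\le 2s/3+2n\le s-n\le r_{\gamma N_i}(I),
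  \]
  so $B\cup X$ is a basis of $\gamma N_i$ by equation (\ref{eq:cfrank}).
  Therefore $N/X\del Y=M$.
\end{proof}

\section{Majors in complete classes and over fields}\label{sec:classes}

The cyclic flats of $D(M)$ do not reveal which properties it inherits
from $M$.  For that purpose we use a second description.  Recall
\cite[Section 11.3]{Oxley} that the union $P\vee Q$ of matroids $P$ and
$Q$ on $S$ has the rank function
\begin{equation}\label{eq:union}
  r_{P\vee Q}(W)=\min\{r_P(V)+r_Q(V)+|W-V| : V\subseteq W\}.
\end{equation}
When the ground sets differ, the missing elements are treated as loops.

\begin{proposition}\label{prop:union}
  For $s=n$, we have $D(M)=(M+Y)\vee(M^*+X)$.  For $s>n$, we have
  $D_s(M)=D(M+T)$, where $T$ is any subset of $Y$ with $s-n$ elements.
\end{proposition}

\begin{proof}
  Let $s=n$, so $|X|=n-r$ and $|Y|=r$.  For $P=M+Y$ and $Q=M^*+X$,
  \begin{align*}
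    r_P(V)&=\min\{|Y|,\ r_M(V\cap E)+|V\cap Y|\},\\
    r_Q(V)&=\min\{|X|,\ r_{M^*}(V\cap E)+|V\cap X|\}.
  \end{align*}
  Adding gives
  \[
    r_P(V)+r_Q(V)=\min\{n,\ g_1(V),\ g_2(V),\ |V|+\lambda_M(V\cap E)\}.
  \]
  We add $|W-V|$ to each of these four terms and minimize over
  $V\subseteq W$.  The first three terms grow by at most one when an
  element is adjoined to $V$, so for them the minimum occurs at $V=W$.
  For the fourth, the minimum is $|W|$, which occurs at
  $V=\varnothing$.  Thus, equations (\ref{eq:union}) and
  (\ref{eq:Drank}) agree.

  For $s>n$, the matroid $M+T$ has $s$ elements and rank $r$, so we may
  form $D(M+T)$ using the sets $X$ and $Y-T$.  Since $(M+T)+(Y-T)=M+Y$,
  the description that follows (\ref{eq:Dbases}) shows that $D(M+T)$ and
  $D_s(M)$ have the same bases.
\end{proof}

The next theorem contains the second assertion of
Theorem~\ref{thm:main}.  It does not assume that the class is closed
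under duality.

\begin{theorem}\label{thm:class}
  Let $\mcC$ be a class of matroids that is closed under minors, direct
  sums, and principal extensions.  The following statements are
  equivalent:
  \begin{enumerate}
  \item $M$ has an identically self-dual major in $\mcC$,
  \item both $M$ and $M^*$ are in $\mcC$, and
  \item $D_s(M)\in\mcC$ for all $s\ge n$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  An identically self-dual major of $M$ is also a major of $M^*$, so (1)
  implies (2).  By Theorem~\ref{thm:D}, (3) implies (1).

  Assume (2).  We get the union of two matroids from the direct sum of
  disjoint copies of them by adding, for each common element, a point
  freely to the span of its two copies, and then deleting those copies
  (see \cite[Section 6]{BS}).  Thus, $\mcC$ is closed under unions.
  Free extensions are principal, so Proposition~\ref{prop:union} gives
  $D(M)\in\mcC$.

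  For $s>n$, the same argument applies to $M+T$ once we know that
  $(M+T)^*\in\mcC$.  This matroid is the free coextension of $M^*$ by
  $T$, so its rank function is $\min\{|W|,r_{M^*}(W\cap E)+|T|\}$.  By
  equation (\ref{eq:union}), it is the union of $M^*$ and the uniform
  matroid of rank $|T|$ on $E\cup T$.  One of $M$ and $M^*$ has a
  $U_{1,1}$-minor, so $\mcC$ contains all free matroids of positive rank
  and all of their free extensions.  Hence $(M+T)^*\in\mcC$, and (3)
  holds.
\end{proof}

The classes in the next corollary are complete.  See \cite{BS} for those
in (1), see \cite{SimsComplete} for (2), and see \cite[Section 2]{CG}
for (3) and (4), whose closure under duality is standard.

\begin{corollary}\label{cor:classes}
  In each of the following classes, every $n$-element member is a minor
  of an identically self-dual member with $2n$ elements:
  \begin{enumerate}
  \item gammoids, base-orderable matroids, strongly base-orderable
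    matroids, and $k$-base-orderable matroids for a fixed $k$,
  \item matroids with no $M(K_4)$-minor,
  \item orientable matroids, and
  \item matroids representable over a fixed infinite field.
  \end{enumerate}
\end{corollary}

Theorem~\ref{thm:class} also applies to the matroids that are algebraic
over a fixed field \cite[Section 2]{CG}.  Thus, $M$ and $M^*$ are both
algebraic over that field exactly when $D(M)$ is.

Representability over a finite field is not preserved by principal
extensions.  In that case we use a self-dual code, at the cost of more
elements.

\begin{proposition}\label{prop:field}
  Let $\FF$ be any field.  If $M$ is representable over $\FF$, then it
  has an identically self-dual major on $4n$ elements that is
  representable over $\FF$.
\end{proposition}

\begin{proof}
  Let $V\subseteq\FF^E$ be the row space of a representation of $M$.
  Define a subspace $C$ of $(\FF^E)^4$ by
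  \[
    C=\{(z+v,\ z+v+w,\ z+w,\ z) : z\in\FF^E,\ v\in V,\ w\in V^\perp\}.
  \]
  A vector of $C$ determines $z$, $v$, and $w$, so $C$ has dimension
  $2n$.  Consider the nondegenerate bilinear form
  \[
    \beta(a,b)=a_1\cdot b_1-a_2\cdot b_2+a_3\cdot b_3-a_4\cdot b_4.
  \]
  On the vectors of $C$ given by $(z,v,w)$ and $(z',v',w')$, its value
  is $-v\cdot w'-w\cdot v'=0$.  Comparing dimensions shows that we get
  $C^\perp$ from $C$ by negating the second and fourth blocks of
  coordinates.  Hence a matrix with row space $C$ represents an
  identically self-dual matroid.  Contracting the fourth block amounts
  to requiring $z=0$.  Deleting the second and third blocks then leaves
  the row space $V$, so the resulting minor is $M$.
\end{proof}

Closure under minors, duals, and direct sums does not suffice for such
results.  Consider the direct sums of series-parallel matroids.  Each
nonempty member of this class has a circuit or cocircuit with at most
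two elements.  An identically self-dual matroid has no loops or coloops,
and each of its two-element circuits is a cocircuit and so is a
component.  Thus, the identically self-dual members of the class are the
direct sums of copies of $U_{1,2}$, and none of them has a
$U_{1,3}$-minor.

\section{The least rank of an identically self-dual major}\label{sec:least}

Let $\sigma(M)$ be the least rank of an identically self-dual major of
$M$, so the smallest such major has $2\sigma(M)$ elements.
Theorem~\ref{thm:D} gives $\sigma(M)\le n$.  In this section, we find
$\sigma(M)$ exactly.

When $s<n$, inequality (\ref{eq:compatible}) can fail.  Bonin and
Savitsky \cite[Section 5.3]{BS} repair the corresponding failure in
their setting by adjoining a dependent set below the offending pairs and
a nonspanning set above them.  We make a repair of the same kind, in
which the new dependent and nonspanning sets come from a quotient.

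Recall \cite[Section 7.3]{Oxley} that, for matroids $K$ and $L$ on $E$,
we call $K$ a \emph{quotient} of $L$ if the following equivalent
conditions hold:
\begin{enumerate}
\item $K=N/T$ and $L=N\del T$ for some matroid $N$ and some set $T$,
\item each flat of $K$ is a flat of $L$, and
\item the function $r_L-r_K$ is nondecreasing with respect to inclusion.
\end{enumerate}
By the first condition, $L^*$ is then a quotient of $K^*$.  For a
matroid $K$ on $E$, set
\[
  d(K)=\max\{\lambda_K(H)-\lambda_M(H) : H\subseteq E\}.
\]
Taking $H=\varnothing$ shows that $d(K)\ge0$.

\begin{theorem}\label{thm:least}
  For every matroid $M$ on $n$ elements,
  \[
    \sigma(M)=\min\{n-r(K)+d(K) :
    K \text{ is a quotient of both } M \text{ and } M^*\}.
  \]
\end{theorem}

\begin{proof}
  Let $N$ be identically self-dual of rank $s$, with $M=N/X\del Y$.
  Then $M^*=N/Y\del X$ and $|X|+|Y|=2s-n$.  The matroid $K=N/(X\cup Y)$
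  is a quotient of both $M$ and $M^*$.  Also, $K^*=N|E$ and
  $r_N(X\cup Y)=s-r(K)$.  For $H\subseteq E$, submodularity gives
  \begin{align*}
    r_M(H)+r_{M^*}(H)+2s-n
    &\ge r_N(H\cup X)+r_N(H\cup Y)\\
    &\ge r_N(H)+r_N(H\cup X\cup Y)\\
    &=r_{K^*}(H)+r_K(H)+s-r(K).
  \end{align*}
  Thus, $s\ge n-r(K)+d(K)$, so $\sigma(M)$ is at least the stated
  minimum.

  For the other inequality, let $K$ be a quotient of both $M$ and $M^*$,
  and set $s=n-r(K)+d(K)$.  Since $r(K)\le\min\{r,n-r\}$, we have
  $s\ge\max\{r,n-r\}$.  Take $X$, $Y$, $S$, $g_1$, and $g_2$ as in
  Section~\ref{subsec:D}, and define
  \[
    g_0(W)=r_{K^*}(W\cap E)+|W-E|,
    \qquad
    g_3(W)=r_K(W\cap E)+s-r(K).
  \]
  We show that $\rho=\min\{g_0,g_1,g_2,g_3\}$ is the rank function of an
  identically self-dual major of $M$ of rank $s$.

  Each $g_i$ is nonnegative, integer-valued, and submodular, and it
  grows by zero or one when an element is adjoined.  Since
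  $g_0(\varnothing)=0$, to see that $\rho$ is a rank function it remains
  to prove that it is submodular.  Make $\{0,1,2,3\}$ a lattice with
  least element $0$ and greatest element $3$, in which $1$ and $2$ are
  incomparable, and denote its order by $\preceq$.  It suffices to prove
  that
  \begin{equation}\label{eq:cross}
    g_i(V)+g_j(W)\ge g_{i\wedge j}(V\cap W)+g_{i\vee j}(V\cup W)
  \end{equation}
  for all $i$, $j$, and $V,W\subseteq S$.

  Both $M$ and $M^*$ are quotients of $K^*$ and have $K$ as a quotient.
  From the definitions, it follows that
  \begin{equation}\label{eq:monotone}
    g_i-g_j \text{ is nondecreasing whenever } i\preceq j.
  \end{equation}
  Set $T=V\cap W$.  If $i\preceq j$, then
  \[
    g_i(V)-g_i(T)\ge g_j(V)-g_j(T)\ge g_j(V\cup W)-g_j(W),
  \]
  which is (\ref{eq:cross}).  Up to interchanging the two terms, this
  leaves only the case $(i,j)=(1,2)$.  Here (\ref{eq:monotone}) and the
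  submodularity of $g_3$ give
  \begin{align*}
    g_1(V)+g_2(W)
    &\ge g_1(T)+g_2(T)+g_3(V)+g_3(W)-2g_3(T)\\
    &\ge g_1(T)+g_2(T)-g_3(T)+g_3(V\cup W).
  \end{align*}
  With $H=T\cap E$, we also have
  \begin{align*}
    g_1(T)+g_2(T)-g_3(T)-g_0(T)
    &=\lambda_M(H)-\lambda_K(H)+|X|+|Y|-s+r(K)\\
    &=\lambda_M(H)-\lambda_K(H)+d(K),
  \end{align*}
  which is nonnegative.  Thus, (\ref{eq:cross}) holds, and $\rho$ is the
  rank function of a matroid $N$ on $S$.

  The values of $g_0$, $g_1$, $g_2$, and $g_3$ at $S$ are $2s-r(K)$,
  $s+|Y|$, $s+|X|$, and $s$, so $N$ has rank $s$.  Equation
  (\ref{eq:dagger}) gives $g_1^\dagger=g_2$, and
  \[
    g_0^\dagger(W)=|W\cap E|+r_{K^*}(E-W)+s-n
    =r_K(W\cap E)+r(K^*)+s-n=g_3(W).
  \]
  Hence $\rho^\dagger=\rho$, that is, $N$ is identically self-dual.

  Finally, let $F\subseteq E$.  At the set $E\cup X$, the function
  $g_1-g_3$ has the value $0$ and $g_0-g_2$ has the value $-d(K)$.  By
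  (\ref{eq:monotone}), we get $g_1\le g_3$ and $g_0\le g_2$ at
  $F\cup X$.  Also, $g_1\le g_0$ at $F\cup X$ since
  $r_M(F)\le r_{K^*}(F)$.  Thus, $\rho(F\cup X)=r_M(F)+|X|$ for every
  $F\subseteq E$, so $N/X\del Y=M$.
\end{proof}

If $K$ has rank zero, then $d(K)=0$ and the matroid in this proof is
$D(M)$.  We next determine when no other choice does better.

\begin{corollary}\label{cor:sharp}
  We have $\sigma(M)=n$ if and only if each element of $M$ is a loop or
  a coloop.  In particular, for $0\le r\le n$, every identically
  self-dual major of $U_{r,r}\oplus U_{0,n-r}$ has at least $2n$
  elements.
\end{corollary}

\begin{proof}
  A loop of $M$ or of $M^*$ is a loop of each common quotient $K$.  If
  every element is a loop or a coloop of $M$, then $K$ must have rank
  zero, so $\sigma(M)=n$.

  Otherwise, $M$ has a component $C$ with $|C|\ge2$.  Let $K$ be the
  rank-one matroid on $E$ whose set of loops is $E-C$.  This set is a
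  flat of both $M$ and $M^*$, so $K$ is a common quotient.  Now
  $\lambda_K(H)=0$ unless both $H$ and $E-H$ meet $C$, and in that case
  $\lambda_K(H)=1\le\lambda_M(H)$.  Thus, $d(K)=0$ and
  $\sigma(M)\le n-1$.
\end{proof}

Higher connectivity gives a larger saving.

\begin{corollary}\label{cor:kconn}
  If $M$ is $k$-connected and $n\ge2(k-1)$, then $\sigma(M)\le n-k+1$.
\end{corollary}

\begin{proof}
  Let $K$ be the uniform matroid of rank $k-1$ on $E$.  For all
  $H\subseteq E$,
  \[
    \lambda_K(H)=\min\{|H|,\ n-|H|,\ k-1\}\le\lambda_M(H),
  \]
  so $d(K)=0$.  If $|H|\le k-1$, then this gives $\lambda_M(H)\ge|H|$,
  so $H$ is independent in both $M$ and $M^*$.  Hence each set with at
  most $k-2$ elements is a flat of both, and $K$ is a common quotient.
\end{proof}

For example, $M(K_4)$ is $3$-connected and is not identically self-dual,
so $\sigma(M(K_4))=4$.  The binary affine cube $AG(3,2)$ attains this
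value.

Both corollaries use only quotients with $d(K)=0$.  We do not know
whether the minimum in Theorem~\ref{thm:least} is always attained by
such a quotient.

\end{document}
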